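\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}

\title{Tur\'an Graphs as Graphs of Simplicial Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\em Tur\'an graph} $T_r(n)$ is the complete $r$-partite graph on $n$ vertices whose classes differ in size by at most one. The {\em graph} of a simplicial complex is its $1$-skeleton.

Novik and Zheng asked for which $r$ and $n$ the graph $T_r(n)$ is the graph of a simplicial $(d-1)$-sphere, where $d\ge4$. An obvious necessary condition is $r\ge d$.

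We answer their question, in every dimension, for all but finitely many $r$. Our results are the following.
\begin{itemize}
\item There is an absolute constant $c$ such that $T_r(n)$ is the graph of a simplicial $(d-1)$-sphere whenever $d\ge 4$ and $n\ge r\ge cd$.
\item The lower bound on the number of missing triangles of a $3$-sphere or a $4$-sphere that follows from Goodman's inequality is attained at edge density $1-1/r$, for every large $r$ and every number of vertices divisible by $r$.
\item Every closed connected $3$-manifold has a triangulation with graph $T_r(n)$, for all $n\ge r$, once $r$ is large enough.
\end{itemize}
The range $d\le r<cd$ is not settled here.
\end{abstract}

\section{Introduction}

The graphs of triangulated $2$-spheres are the maximal planar graphs. In higher dimensions no such description is known. The graph of a $3$-sphere can have linearly many edges, and it can also be complete. The classical necessary conditions, such as connectivity and the Lower Bound Theorem, say little about dense graphs.

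Constructing a sphere with a prescribed dense graph is an exact problem. A triangulated $3$-sphere with $n$ vertices and $f_1$ edges has precisely $f_1-n$ tetrahedra, so a local change that removes an edge at one place tends to create an edge at another. This paper deals with the most basic dense graphs, the Tur\'an graphs.

\paragraph{On dense graphs of spheres.}
Complete graphs are realized by the cyclic polytopes~\cite{Ziegler}, and by the many neighborly polytopes obtained by sewing~\cite{Shemer}. Walkup~\cite{Walkup} showed that every closed connected $3$-manifold has a triangulation with a complete graph, and Swartz~\cite{Swartz} extended his method to higher dimensions. The complete graph minus a perfect matching, $T_r(2r)$, is realized by the centrally symmetric $3$-spheres of Jockusch~\cite{Jockusch}, and in all higher dimensions by those of Novik and Zheng~\cite{NZcs}. Zheng~\cite{Zheng} proved that $T_4(16)$ is the graph of a $3$-sphere and that $T_4(12)$ is not.

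In their study of missing faces, Novik and Zheng~\cite{NZmissing} were led to the graphs with the fewest triangles for a given number of vertices and edges. They asked, in particular, for which $r$ and $n$ the graph $T_r(n)$ is the graph of a simplicial $(d-1)$-sphere. The positive examples that they record are the ones above. In all of them the classes have at most four vertices.

\paragraph{Our contribution.}
We show that the answer is positive for {\em every} $n\ge r$ as soon as $r\ge cd$, where $c$ is an absolute constant. The classes may thus be arbitrarily large. Since a facet is a clique on $d$ vertices, the bound on $r$ is optimal up to the value of $c$. Our constant is very large, and we do not decide the cases $d\le r<cd$.

The main work is in dimension three. We first build a sphere that contains the required edges on almost all of the vertices, with the aid of a bounded number of auxiliary vertices. Next we join the auxiliary vertices to everything. Finally we place each of them in a class, by flipping away its edges to that class. The flips create new edges, and the first stage leaves out exactly those.

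Two of our tools are due to Walkup~\cite{Walkup}: a way of producing a spanning stacked ball, and the idea of adding a missing edge at the price of a few new vertices adjacent to all others. We need a relative form of the first, and a form of the second that adds arbitrarily many edges at the same price. Retriangulations of joins of paths were used by Nevo, Santos and Wilson~\cite{NSW} to construct many spheres.

\subsection{Simplicial complexes}

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$. The graph $G\vee G'$ is the disjoint union of $G$ and $G'$ together with all edges between them. The join of two vertex-disjoint complexes is denoted by $K*L$. We identify a simplex, a path, a cycle or a set of facets with the complex that it generates, and list the vertices of a path in order, as in $xyz$. All spheres and balls are piecewise linear (PL). A set of facets is {\em strongly connected} if any two of its members are linked by a sequence of members in which consecutive ones share a face of codimension one.

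\paragraph{Stacked balls and polygons.}
A {\em stacked ball} is built from a tetrahedron by repeatedly gluing a tetrahedron, with one new vertex, to a boundary triangle. All its vertices and edges lie on its boundary. A {\em polygon} is a triangulated disc with no interior vertex. The cone over a polygon is a stacked ball. Conversely, a stacked ball whose facets all contain a vertex $u$ is the cone from $u$ over a polygon.

\paragraph{Fins.}
A {\em fin} is a subcomplex $e*P$, where $e$ is an edge and $P$ is a path with at least two vertices. It is a stacked ball. Its {\em mouth} is the triangle formed by $e$ and the first vertex of $P$.

\paragraph{Three standard facts.}
\begin{itemize}
\item[(F1)] For $n>d\ge4$, the boundary of the cyclic $d$-polytope on $[n]$ is a $(d-1)$-sphere with a complete graph, in which every set $\{i,i+1,j,j+1\}$ is a face. For $d=4$, the link of the edge $\{1,n\}$ is the cycle $2,3,\dots,n-1$. See~\cite{Ziegler}.
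\item[(F2)] The closure of the complement of a $D$-ball in a $D$-sphere is a $D$-ball~\cite{RS}.
\item[(F3)] Let $u$ be a vertex of a $D$-sphere $S$, and let $u'$ be a new vertex. The sets $\sigma\cup\{u'\}$, for all facets $\sigma$ of $S$, and $\sigma\cup\{u\}$, for all facets $\sigma\not\ni u$, are the facets of a $(D+1)$-sphere, the {\em one-point suspension} of $S$ at $u$~\cite{JL}.
\end{itemize}

\subsection{Preliminaries}

Let $\Delta$ be a triangulated closed $3$-manifold. We modify $\Delta$ by two operations, and keep the name $\Delta$ for the result. Each operation replaces a ball by a ball with the same boundary, so the manifold does not change.

\paragraph{Sewing.}
To {\em sew} a new vertex $y$ onto a stacked ball $B\subset\Delta$ is to replace $B$ by $y*\partial B$. No edge is lost, no edge is added between old vertices, and the neighbors of $y$ are the vertices of $B$. If $B=w*D$ for a polygon $D$, then the new facets form $y*D$ and $wy*\partial D$, so the link of the edge $wy$ is the cycle $\partial D$.

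\paragraph{Shortcuts and flips.}
Suppose that $H$ and $xyz$ are paths, that $H*xyz\subset\Delta$, and that $xz$ is not an edge. Close $H$ into a cycle $\widehat H$ through $y$. The balls $H*xyz$ and $xz*\widehat H$ have the same boundary, and the {\em shortcut} replaces the first by the second. It adds the edge $xz$, and deletes the edges from $y$ to the inner vertices of $H$. In the link of each edge of $H$, the path $xyz$ is replaced by $xz$.

When $H$ is a single edge we call this a {\em flip}. A flip deletes no edge, and it puts the triangle $\{x,y,z\}$ into the links of both ends of $H$. It applies to any two adjacent facets whose opposite vertices are not adjacent. In particular, a diagonal exchange in the link of a vertex can be carried out by a flip, provided that the new diagonal is not an edge of $\Delta$. The four vertices involved in the exchange then span a facet.

\begin{claim}\label{cl:corner}
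Let $qq'*P$ be a fin, with $P=p_1\cdots p_k$. Let $U$ be a set of non-edges $p_ip_j$ with $j\ge i+2$, such that $p_ip_j\in U$ implies $p_{i'}p_{j'}\in U$ for all $i'\le i$ and $j'\ge j$. After sewing a vertex $z$ onto the fin, one can add exactly the edges of $U$ by flips inside it. The result has the facet $\{z,q,p_1,p_2\}$.
\end{claim}

\begin{proof}
Put $p_0=q$ and $p_{k+1}=q'$. The link of $z$ consists of the triangles $\{p_0,p_j,p_{j+1}\}$ and $\{p_{i-1},p_i,p_{k+1}\}$ with $i,j\in[k]$. Treat the pairs $p_ip_j\in U$ in order of decreasing $j-i$. For each, perform in the link of $z$ the diagonal exchange
\[
\{p_{i-1},p_j,p_{j+1}\},\ \{p_{i-1},p_i,p_{j+1}\}\quad\longrightarrow\quad\{p_{i-1},p_i,p_j\},\ \{p_i,p_j,p_{j+1}\}.
\]
The first triangle on the left is either original or was created for the pair $p_{i-1}p_j$. The second is either original or was created for $p_ip_{j+1}$. No other exchange removes either of them, and none removes $\{p_0,p_1,p_2\}$.
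\end{proof}

\section{The graphs of spheres}

Our main result is the following.

\begin{theorem}\label{th:main}
There is an absolute constant $c$ such that for all $d\ge4$ and $n\ge r\ge cd$, the Tur\'an graph $T_r(n)$ is the graph of a PL $(d-1)$-sphere.
\end{theorem}

We derive it from a three-dimensional statement, in which two extra vertices are allowed.

\begin{definition}
A graph $G$ is {\em finned} if some $3$-sphere with graph $G\vee K_2$ contains a fin $e*P$, where $e$ is the edge $K_2$ and $P$ is a Hamiltonian path of $G$.
\end{definition}

\begin{theorem}\label{th:finned}
There is an $m_0$ such that for $s\in\{25,27\}$, $m\ge m_0$ and $n_1,\dots,n_m\ge s$, the graph $T_s(n_1)\vee\dots\vee T_s(n_m)$ is finned.
\end{theorem}

The tools for Theorem~\ref{th:finned} are developed in Section~\ref{sec:tools}, and its proof is in the appendix. The next lemma removes the extra vertices and raises the dimension.

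\begin{lemma}\label{lem:join}
Let $D\ge3$, and let $G_1,\dots,G_D$ be finned graphs. Then $G_1\vee\dots\vee G_D$ is the graph of a $D$-sphere.
\end{lemma}

\begin{proof}
Take $D-3$ one-point suspensions of the sphere of $G_i$, at a vertex of $K_2$. We obtain a $D$-sphere $S_i$ with graph $G_i\vee K_{D-1}$ that contains $\tau_i*P_i$. Here $\tau_i$ is the simplex on $K_{D-1}$, and $P_i$ is a Hamiltonian path of $G_i$. Note that $P_i$ has at least three vertices.

Consider the boundary of the cyclic $(D+1)$-polytope on $[2D]$, and its edges $e_i=\{2i-1,2i\}$. Each $e_i$ lies in at least $D$ facets, and each facet contains at most $(D+1)/2$ of the $e_i$. By Hall's theorem there are distinct facets $F_i\supset e_i$. Subdivide every $e_i$ into a copy of $P_i$, and call the resulting sphere $\Sigma$. Since $e_i\cup e_j$ is a face by (F1), the graph of $\Sigma$ is $P_1\vee\dots\vee P_D$.

Identify $\tau_i$ with a $(D-2)$-simplex of $\Sigma$ in the subdivision of $F_i\setminus e_i$. The balls $\tau_i*P_i\subset\Sigma$ have disjoint interiors. Replace each by the closure of its complement in $S_i$, which is a ball with the same boundary by (F2). A face of $S_i$ outside $\tau_i*P_i$ contains two vertices of $G_i$ that are not adjacent in $P_i$. It is therefore neither a face of $\Sigma$ nor a face of another $S_j$. Hence the result is a simplicial $D$-sphere. All edges of $\tau_i*P_i$ lie on its boundary, so no edge is lost, and the graph is $G_1\vee\dots\vee G_D$.
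\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $D=d-1$ and $c=27(m_0+24)$. Choose $m_1\in[m_0,m_0+24]$ with $27m_1\equiv r\pmod{25}$. Since $r\ge cd$, we can write $r=27m_1+25(m_2+\dots+m_D)$ with all $m_i\ge m_0$. Any $s$ classes of a Tur\'an graph induce a Tur\'an graph. Thus $T_r(n)=G_1\vee\dots\vee G_D$, where every $G_i$ has the form in Theorem~\ref{th:finned}. Lemma~\ref{lem:join} applies.
\end{proof}

\section{On the minimum number of missing triangles}

A {\em missing triangle} of a complex is a triangle of its graph that is not a face. A graph with $n$ vertices and $f_1$ edges has at least $f_1(4f_1-n^2)/(3n)$ triangles~\cite{Goodman,NS}, and $T_r(n)$ attains this bound when $r$ divides $n$. By the Dehn--Sommerville relations, the number of $2$-faces is $2f_1-2n$ in a $3$-sphere, and $4f_1-10n+20$ in a $4$-sphere. Theorem~\ref{th:main} therefore gives the following.

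\begin{corollary}
Let $r\ge5c$, let $n$ be a positive multiple of $r$, and put $f_1=(1-1/r)n^2/2$. Among the simplicial spheres with $n$ vertices and $f_1$ edges, the minimum number of missing triangles is
\begin{itemize}
\item $\binom r3(n/r)^3-(2f_1-2n)$ in dimension three;
\item $\binom r3(n/r)^3-(4f_1-10n+20)$ in dimension four.
\end{itemize}
\end{corollary}

\section{Adding many edges with few new vertices}\label{sec:tools}

We first describe the plan for Theorem~\ref{th:finned}. Put the vertices on a line, cut the line into blocks, and split each block into classes according to the residue modulo $s$. The join of two paths contains all edges between them. So if one path runs through a set $I$ of residues, and another through a disjoint set $J$, their join supplies edges of type $I\times J$. For $s=2\ell+1$, the $s$ products
\begin{equation}\label{eq:rect}
\{a+1,\dots,a+\ell\}\times\{a,\ a+\ell+1\},\qquad a\in\Z_s,
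\end{equation}
partition the ordered pairs of distinct residues. Thus $s$ pairs of paths serve for the edges inside all blocks at once, however many blocks there are. Only a part of each join is wanted, and the parts have the following shape.

\begin{definition}
Let $P=p_1\cdots p_k$ and $Q=q_1\cdots q_l$ be disjoint paths, possibly single vertices. A {\em band} on $(P,Q)$ is a set $\{p_iq_j: L_i\le j\le R_i\}$, where
\[
1=L_1\le\dots\le L_k,\qquad R_1\le\dots\le R_k=l,\qquad L_{i+1}\le R_i\quad(1\le i<k).
\]
The set $P\times Q$ of all pairs is a band.
\end{definition}

\begin{lemma}\label{lem:band}
Let $e$ be an edge of $\Delta$ with link $C$. Let $P$ and $Q$ be disjoint subpaths of $C$, and let $\B$ be a band on $(P,Q)$ consisting of non-edges. The star of $e$ can be retriangulated, with at most five new vertices, so that the following hold.
\begin{itemize}
\item[(a)] No edge is lost, and the edges added between old vertices are those of $\B$.
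\item[(b)] Let $W$ consist of the vertices of $C$ and $e$ and the new vertices. The neighbors of a new vertex are all the other vertices of $W$. There is an edge $e'$ whose star has vertex set $W$. Its link passes through all vertices of $C$, and contains $P$, $Q$ and every subpath of $C$ disjoint from both.
\item[(c)] Let $R$ be a subpath of $C$ with at least one edge. Assume that $R$ is disjoint from $P\cup Q$, or that $R\subset Q$ and $\B=P\times Q$. If $H*R\subset\Delta$ for a path $H$ having $e$ as an edge, then afterwards $H'*R\subset\Delta$ for a path $H'$ having $e'$ as an edge. Here $H'$ arises from $H$ by subdividing $e$ by all new vertices and, in the second case, by all vertices of $P$.
\item[(d)] If an edge $g$ of $\Delta$ has both ends on $C$ and is not an edge of $P$ or $Q$, then only new vertices enter its link.
\end{itemize}
\end{lemma}

\begin{proof}
Write $e=uv$. Cut $C$ into two arcs, $a_1\cdots a_i$ followed by $a'_1\cdots a'_j$. Sew $w$ onto the fin $e*(a_1\cdots a_ia'_1\cdots a'_j)$. The link of $w$ contains the polygon
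\[
D=u*(a_1\cdots a_ia'_1)\ \cup\ v*(a_ia'_1\cdots a'_j).
\]
Sew $w'$ onto $w*D$. The link of $ww'$ is the cycle $u,a_1,\dots,a_i,v,a'_j,\dots,a'_1$. Call this operation a {\em switch}. If $R$ lies within one arc, then the first sewing subdivides the edge $e$ of $H$ by $w$, and the second subdivides $uw$ or $vw$ by $w'$.

If $P$ and $Q$ run in opposite directions around $C$, first make a switch with $Q$ as one of the arcs. Now they run in the same direction. Make a switch whose arcs begin at $p_1$ and at $q_1$, and keep the names $u,v,w,w'$ for this switch. The link of $ww'$ contains the path $p_k\cdots p_1\,u\,q_1\cdots q_l$.

Perform flips in this link, adding in turn the edges
\[
p_1q_1,\dots,p_1q_{R_1},\quad p_2q_{R_1},\dots,p_2q_{R_2},\quad\dots,\quad p_kq_{R_{k-1}},\dots,p_kq_{R_k}.
\]
They all belong to $\B$, and each skips one vertex of the current link. In the end the link of $ww'$ is a shorter cycle $C_1$ through $v$ and the edge $p_kq_l$. The triangles cut off by the flips form a polygon $D_1$ in the link of $w$, bounded by $p_k\cdots p_1uq_1\cdots q_l$ and $p_kq_l$.

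The remaining pairs of $\B$ are the $p_iq_j$ with $i\ge2$ and $L_i\le j<R_{i-1}$. Add them in order of increasing $i$, and for fixed $i$ in order of decreasing $j$, by the diagonal exchanges
\[
\{p_{i-1},q_j,q_{j+1}\},\ \{p_{i-1},p_i,q_{j+1}\}\quad\longrightarrow\quad\{p_{i-1},p_i,q_j\},\ \{p_i,q_j,q_{j+1}\}
\]
in $D_1$. The triangles on the left are present. Indeed, when row $i-1$ is finished, $D_1$ contains $\{p_{i-1},q_j,q_{j+1}\}$ for all $L_{i-1}\le j<R_{i-1}$, and it contains $\{p_{i-1},p_i,q_{R_{i-1}}\}$. The exchanges do not alter $\partial D_1$.

Finally, let $f$ be an edge of $C_1$ at $v$. The link of $w$ contains the polygon $D_2=D_1\cup w'*(C_1-f)$. Sew $y$ onto $w*D_2$, and put $e'=wy$. The link $\partial D_2$ of $e'$ is the cycle that we had before the flips, with $w'$ inserted into $f$.

This proves (a) and (b). In the first case of (c), the flips do not affect $H*R$, and the last sewing replaces the edge $w'w$ of the path by $w'yw$. In the second case, the flips replace $w'w$ by $w'p_1\cdots p_kw$, and the last sewing inserts $y$ between $p_k$ and $w$. As for (d), sewing puts only new vertices into links of old edges. In a facet created by a flip, any two vertices of $C$ form an edge of $P$, an edge of $Q$ or a pair of $\B$.
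\end{proof}

We also need an {\em idle step} at a vertex $q$ of $C$. It sews one vertex $y$ onto $e*(C-f)$, where $f$ is an edge of $C$ at $q$, and passes to the edge $e'=vy$. It has properties (a)--(d), with no band and for subpaths that avoid $q$. The same is true of a switch in which one arc is the single vertex $q$.

To apply Lemma~\ref{lem:band}, we must bring given paths into the link of a common edge. The argument for the next lemma is Walkup's~\cite{Walkup}, adapted to prescribed triangles.

\begin{lemma}\label{lem:tree}
Let $X$ be a strongly connected set of facets. Let $\rho$ be empty, or a single vertex lying in all facets of $X$, and let $F$ be a set of vertices disjoint from $\rho$. Let $t_1,\dots,t_k$ be triangles containing $\rho$, each lying in exactly one facet of $X$, such that the sets $t_i\setminus\rho$ are disjoint subsets of $F$.

After at most $|X|+3$ sewings inside $X$, the region of $X$ contains a stacked ball $B$ whose facets all contain $\rho$ and whose boundary contains every $t_i$. The vertices of $B$ are the new vertices, the vertices of the $t_i$, and the vertices of $X$ outside $F$.
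\end{lemma}

\begin{proof}
Glue disjoint copies of the facets of $X$ along a spanning tree of their adjacency graph. We get an abstract stacked ball $T$ with $|X|+3$ vertices, and a simplicial map $\varphi:T\to\Delta$ that is injective on facets. Each $t_i$ is the image of a boundary triangle $\tilde t_i$ of $T$. Order the vertices of $T$ as they appear in its stacking. Call a vertex {\em bad} if its image is in $F$ or is the image of an earlier vertex. A vertex in $\rho$ has a single preimage, which is not bad.

Treat the bad vertices from last to first, and let $y$ be the current one. The star of $y$ in $T$ is a stacked ball. Its vertices are those of the first facet containing $y$, together with some later vertices. Each later vertex is either not bad or has already been sent to a new vertex. Hence $\varphi$ embeds this star. Sew a new vertex $y^*$ onto its image, and redefine $\varphi(y)=y^*$. The map is still simplicial and injective on facets. In the end it embeds $T$, and its image has as vertices the new ones and those of $X$ outside $F$.

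When $y\in\tilde t_i$ is treated, the sewing creates the facet spanned by the old and the new images of $\tilde t_i$. This facet is not in $\varphi(T)$, so later sewings leave it alone. These facets, one for each vertex of $t_i\setminus\rho$, form a chain from the final $\varphi(\tilde t_i)$ to $t_i$. Each member of the chain contains $\rho$ and brings in one vertex of $t_i\setminus\rho$. Let $B$ be the union of $\varphi(T)$ and the $k$ chains.
\end{proof}

Suppose now that the vertices of $\Delta$ are divided into {\em helpers} and {\em ordinary} vertices, and that all new vertices are declared helpers. A {\em port} is a fin $e*P$ in which the ends of $e$ are helpers and the vertices of $P$ are ordinary. Consider a family of ports, no two sharing a facet. A {\em frame} for the family is a strongly connected set $X$ of facets, none of them in a port, such that every helper and the mouth of every port is a face of $X$.

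\begin{lemma}\label{lem:round}
Let $X$ be a frame for a family of ports, and choose $k\ge1$ pairwise vertex-disjoint ports $q_iq_i'*P_i$ in the family. By sewing $O(|X|)$ vertices inside the union of $X$ and the chosen ports, one obtains an edge $uv$ of new vertices with the following properties.
\begin{itemize}
\item[(a)] The link of $uv$ consists of all the other helpers, old and new, and the vertices of the $P_i$. It contains each $P_i$ as a subpath, and $(q_ivuq_i')*P_i\subset\Delta$.
\item[(b)] The ordinary neighbors of $u$, and those of $v$, are exactly the vertices of the $P_i$. The ordinary neighbors of any other new vertex are vertices of $X$.
\item[(c)] Suppose that, starting from $uv$, we make $t$ successive steps. Each is an idle step at $q_1$, or an application of Lemma~\ref{lem:band} in which each of $P$ and $Q$ is an old helper or a subpath of some $P_i$. Then the remaining ports have a frame whose size is bounded in terms of $|X|$ and $t$, and whose ordinary vertices are vertices of $X$.
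\end{itemize}
\end{lemma}

\begin{proof}
We keep track of a frame $X'$, starting from $X'=X$. When a vertex is sewn onto a ball contained in $X'$, we replace the ball by the new cone. This preserves all the properties of a frame.

Apply Lemma~\ref{lem:tree} to $X$ and the mouths of the chosen ports, with $\rho=\emptyset$. Let $F$ consist of the ordinary vertices of $X$ and all $q_i,q_i'$. The resulting ball $B$ contains all helpers, and its only ordinary vertices are the first vertices $\alpha_i$ of the $P_i$. So the union of $B$ and the chosen ports is a stacked ball. Sew $u$ onto it. Let $X_1$ be the set of facets $u*\sigma$, where $\sigma$ is a triangle of $\partial B$ other than the chosen mouths. As these mouths are vertex-disjoint, $X_1$ is strongly connected. Replace $B$ by $X_1$ in $X'$.

Apply Lemma~\ref{lem:tree} again, to $X_1$ and the triangles $\{u,q_i,\alpha_i\}$, with $\rho=\{u\}$ and $F=\bigcup_i\{q_i,\alpha_i\}$. This gives a ball $u*D_0$, where the polygon $D_0$ contains all helpers except $u$ and has the edges $q_i\alpha_i$ on its boundary. Call the other boundary edges {\em free}. If $xy$ is free and lies in the triangle $\{x,y,z\}$ of $D_0$, we may sew a vertex $a$ onto the facet $\{u,x,y,z\}$ and replace that triangle by $\{x,a,z\}$ and $\{a,y,z\}$. Doing so twice, we obtain a free edge $g_0$ with two new ends.

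Now $D=D_0\cup\bigcup_i q_i*P_i$ is a polygon in the link of $u$. Sew $v$ onto $u*D$. Then (a) and (b) hold. In $X'$, replace $u*D_0$ by $v*D_0$ and the facets $uv*g$ with $g$ free.

The steps in (c) change only the ball that is now the star of $uv$. Let $g$ be a free edge. It lies on the boundary of this ball. Hence, at the end, the facets of the ball containing $g$ form a chain from the triangle $u*g$ to the triangle $v*g$. By Lemma~\ref{lem:band}(d), their vertices outside $g$ are $u$, $v$ and vertices added in the $t$ steps. By Lemma~\ref{lem:band}(c) with $R=g_0$, all the added vertices occur in the chain of $g_0$. In $X'$, replace each $uv*g$ by the chain of $g$. Every chain is attached to the strongly connected set $v*D_0$, so $X'$ stays strongly connected. It is the required frame.
\end{proof}

We call an application of Lemma~\ref{lem:round}, followed by steps as in (c), a {\em round}. The vertices $u$, $v$ and those added in the later steps are the {\em full} helpers of the round. They are adjacent to all helpers present at its end, and their ordinary neighbors are exactly the vertices of the chosen paths. A bounded number of rounds will prove Theorem~\ref{th:finned}.

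\section{A remark on other manifolds and on small $r$}

None of our operations depends on the topology of $\Delta$.

\begin{theorem}
For every closed connected $3$-manifold $M$ there is an $r_0$ such that for all $n\ge r\ge r_0$, some triangulation of $M$ has graph $T_r(n)$.
\end{theorem}

\begin{proof}
In Step 3 of the appendix, also take the connected sum with a fixed triangulation of $M$, along a facet of the frame that consists of helpers. Declare the new vertices helpers, and put the new facets in the frame. The rest of that proof is unchanged, except that its constants depend on $M$. It gives Theorem~\ref{th:finned} with $M$ in place of the sphere. In Lemma~\ref{lem:join} with $D=3$, use such a triangulation as $S_1$, and spheres as $S_2$ and $S_3$. The result triangulates $M$.
\end{proof}

\begin{remark}
The condition $r\ge d$ alone is not sufficient. Suppose that a $3$-sphere has a complete $4$-partite graph with classes of sizes $n_1\ge\dots\ge n_4$. The first two classes span a graph whose complement retracts to the graph spanned by the last two. By Alexander duality these graphs have the same Euler characteristic, that is, $(n_1-1)(n_2-1)=(n_3-1)(n_4-1)$. So $T_4(n)$ with $n\ge6$ can occur only if $4$ divides $n$. We know of no obstruction for $d=4$ and $r\ge5$. Our method does not reach small $r$, since it needs a separate class for each helper.
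\end{remark}

\appendix

\section{Proof of Theorem~\ref{th:finned}}

\paragraph{Statement.} There is an $m_0$ such that for $s\in\{25,27\}$, $m\ge m_0$ and $n_1,\dots,n_m\ge s$, the graph $G=T_s(n_1)\vee\dots\vee T_s(n_m)$ is finned.

\begin{proof}
Fix $s=2\ell+1$. The construction has integer parameters $\kappa$ and $\kappa_x$ ($x\in\Z_s$), with $\kappa\ge\kappa_x+2$. Their values are fixed in Step 6, and we take $m_0\ge\kappa+6$. The word {\em bounded} means bounded in terms of $s$ alone, independently of $G$ and of these parameters.

\paragraph{Step 0: the vertices.}
Call $\kappa$ of the $m$ factors of $G$ {\em hosts}, choosing neither the first three nor the last three. Let $N=|V(G)|-\kappa s$. Cut $[N]$ into $m$ consecutive {\em blocks}. The $j$th block has $n_j-s$ elements if the $j$th factor is a host, and $n_j$ elements otherwise. Split each block into $s$ possibly empty {\em classes}, by residue modulo $s$. Let $G_0$ be the complete multipartite graph on $[N]$ with these classes. Then $G$ is obtained from $G_0$ by adding one vertex to each class of each host block. All elements $y$ of host blocks satisfy $3s<y\le N-3s$.

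The ordinary vertices are the {\em line vertices} $[N]$ and the {\em reserve vertices}. The latter form a path $Z=z_1\cdots z_L$, divided into consecutive subpaths $Z_x$ with $\kappa-\kappa_x$ vertices, $x\in\Z_s$. The vertices $z_1,z_L$ and the line vertices $y$ with $y\le s$ or $y>N-s$ are called {\em marginal}.

For $A\subset\Z_s$, let $P_A$ be the increasing path through the line vertices with residue in $A$. An {\em interval} is a set of cyclically consecutive residues. Put
\[
I_a=\{a+1,\dots,a+\ell\},\qquad J_a=\{a,\ a+\ell+1\},\qquad Y_a=\{a,a+1,a+2,a+3\}.
\]
Fix a partition of $\Z_s$ into three intervals $A_1,A_2,A_3$ of size $8$ or $9$. For a line vertex $y$, put $y^-=y-s+3$ and $y^+=y+1$. If $y$ has residue $x$ and $y^\pm\in[N]$, then $y^-yy^+$ is a subpath of $P_{Y_x}$.

\paragraph{Step 1: a sphere with many ports.}
Let $\Gamma$ be the cycle through $1-s,\dots,N+s$ in this order. Its vertices outside $[N]$ are helpers. We define cycles called {\em pages}. The page $(a;j)$ is obtained from $\Gamma$ by replacing the arc $x,x+1,\dots,x+j$ by the chord $\{x,x+j\}$, for every $x\equiv a$ with $1-s\le x\le N$. The page $(a;*)$ is obtained by doing this both for the residue $a$ with $j=\ell+1$, and for the residue $a+\ell+1$ with $j=\ell$. The line vertices of a page form a subpath $P_A$ of it. Here $A=\{a+j,\dots,a+s\}$ for the page $(a;j)$, and $A=J_a$ for the page $(a;*)$.

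Form a cyclic list of pages by writing
\[
(a;\ell),\ (a;\ell+1),\ \dots,\ (a;s-3),\ (a;\ell+1),\ (a;*)
\]
for $a=0,\ \ell+1,\ 2(\ell+1),\dots$, which runs once through $\Z_s$. Then repeat each entry a large bounded number of times in a row. The sets $A$ that occur are the pairs $J_a$ and all intervals of sizes $4,\dots,\ell+2$. The sets of two consecutive pages are nested.

Let $1-s\le x\le N$ have residue $a$, and let $2\le j\le s-3$. Consider the places in the list where the page has a chord from $x$ of length at least $j$. They run from $(a-\ell-1;*)$ to $(a;*)$ if $j\le\ell$, from the first $(a;\ell+1)$ to $(a;*)$ if $j=\ell+1$, and from $(a;j)$ to $(a;s-3)$ otherwise. So they form a proper cyclic interval, which shrinks as $j$ grows.

Start with the join of $\Gamma$ and a cycle of helpers $c_1c_2\cdots$, whose edges $c_ic_{i+1}$ correspond to the places $i$ of the list. For $j=2,\dots,s-3$ in turn, and for each $x$, apply the shortcut to the path $x,\ x+j-1,\ x+j$. Take as $H$ the path formed by the edges of the cyclic interval just described. The arcs replaced in any one page are edge-disjoint. Hence, by induction on $j$, the three vertices are consecutive in the link of every edge of $H$, and the shortcut is legal.

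In the resulting sphere, the link of $c_ic_{i+1}$ is the $i$th page. Two line vertices are adjacent if and only if their difference is at most $s-3$. If a line vertex is absent from two consecutive pages, then in both it lies under a chord from the same $x$. So $c_i$ loses exactly the line vertices absent from both the $(i-1)$st and the $i$th page. Its line neighbors are therefore the vertices of $P_A$, for the larger of the two sets $A$.

In each run of equal pages, take every third edge $c_ic_{i+1}$, avoiding the first, and regard $c_ic_{i+1}*P_A$ as a port. These edges are pairwise disjoint. Each port is used at most once below. The number of ports needed depends only on $s$, and this determines the number of repetitions.

\paragraph{Step 2: edges added inside single ports.}
\begin{itemize}
\item[(i)] For each $a$, take a port on $P_{J_a}$. Whenever $p\equiv a$ and the line vertices $p,\,p+s$ lie in different blocks, join them by a flip over $p+\ell+1$.
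\item[(ii)] For each $x$, take a port on $P_{Y_x}$. For every line vertex $y\equiv x$ outside the host blocks with $y^\pm\in[N]$, add the edge $y^-y^+$ by a flip over $y$.
\item[(iii)] For $i=1,2,3$, take a port on $P_{A_i}$. Use Claim~\ref{cl:corner} to add all pairs $p<q$ on this path that lie in different blocks and satisfy $q-p\ge2s$.
\end{itemize}
Within one port, the flips in (i) use disjoint sets of facets, and so do those in (ii). The pairs $y^-y^+$ with $y$ in a host block are the only pairs of difference $s-2$ not yet joined. Call them {\em postponed}.

\paragraph{Step 3: the reserve and the frame.}
Let $X$ consist of the facets $c_ic_{i+1}*g$, where $g$ is an edge of the $i$th page with at least one helper as an end. For each $i$ these edges form a path through $\{N+s,1-s\}$, so $X$ is strongly connected. It contains the mouths of all ports. It also contains all helpers except the three vertices $z$ sewn in (iii). Such a $z$ lies in a facet $\{z,c_i,p_1,p_2\}$, where $c_ic_{i+1}$ is the edge of its port. Add this facet and $\{c_{i-1},c_i,p_1,p_2\}$ to $X$.

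Next, take the boundary of the cyclic $4$-polytope on the vertices $b,w,z_1,\dots,z_L,w',b'$ in this order, where $b,w,w',b'$ are new helpers. The link of $bb'$ is the cycle $w,z_1,\dots,z_L,w'$. Subdivide $bb'$ into a path of helpers of large bounded length. For each edge $f$ of this path, mark the three facets $f*(z_Lw'wz_1)$. Form the connected sum with our sphere by identifying a facet $f_0*ww'$, where $f_0$ is an inner edge of the path, with a facet $c_ic_{i+1}*\{N+s,1-s\}$. In $X$, replace the removed facet by the other marked facets. Take the fins $f*Z$ as ports, for pairwise disjoint edges $f$ that avoid $f_0$.

Now $Z$ is a clique, with no edge to a line vertex. The set $X$ is a frame of bounded size for the unused ports, and its ordinary vertices are marginal. By Lemma~\ref{lem:round}(c), there is such a frame after each of the rounds below.

Say that a helper has {\em profile} $A\ne\emptyset$ if its line neighbors are exactly the vertices of $P_A$. Call it {\em blank} if all its line neighbors are marginal. Every helper is blank or has a profile. Moreover, every helper is adjacent to all or to none of $z_2,\dots,z_{L-1}$. Both statements remain true after each round below, by Lemma~\ref{lem:round}(b).

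\paragraph{Step 4: the remaining edges between line vertices.}
For $a\in\Z_s$, let $\B_a$ be the set of pairs $(p,q)$, with $p$ on $P_{I_a}$ and $q$ on $P_{J_a}$, such that
\[
q-p\ge s-1,\qquad\text{and either $q-p<2s$ or $p$ and $q$ are in the same block.}
\]
For a given $p$, the admissible $q$ form a subpath of $P_{J_a}$, whose two ends are nondecreasing in $p$. Let $p<p'$ be consecutive on $P_{I_a}$, and let $q$ be the least integer with residue in $J_a$ and $q\ge p'+s-1$. We check that $q<p+2s$. If $p'=p+1$ this is clear. Otherwise $p\equiv a+\ell$ and $p'=p+\ell+2\equiv a+1$, so $q=p'+s-1=p+s+\ell+1$. Thus, if $p'$ has a partner at all, it has one in common with $p$. After discarding the vertices that lie in no pair, $\B_a$ is a band.

For distinct $i,j\in\{1,2,3\}$, let $\B_{ij}$ be the set of pairs $(p,q)$, with $p$ on $P_{A_i}$ and $q$ on $P_{A_j}$, that lie in different blocks and satisfy $q-p\ge2s$. The partners of $p$ form a final subpath of $P_{A_j}$, which shrinks as $p$ grows. So this is a band too, after the same discarding.

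Add each of these $s+6$ bands in a round of its own, using one port on each of its two paths. The following table accounts for all pairs $p<q$ of line vertices. For the bands $\B_a$ we use that the products~\eqref{eq:rect} partition the ordered pairs of distinct residues.
\begin{center}
\begin{tabular}{ll}
Pair & Joined in\\ \hline
$q-p\le s-3$ & Step 1\\
$q-p=s-2$ & Step 2(ii), unless postponed\\
$q-p=s$, different blocks & Step 2(i)\\
$s-1\le q-p<2s$ and $q-p\ne s$ & one band $\B_a$\\
$q-p\ge2s$, same block, different residues & one band $\B_a$\\
$q-p\ge2s$, different blocks & Step 2(iii) or one band $\B_{ij}$\\
same block, same residue & never
\end{tabular}
\end{center}
The rows are disjoint, so each band consists of non-edges when it is added. The graph induced on $[N]$ is now $G_0$ minus the postponed pairs.

\paragraph{Step 5: joining the helpers and the reserve to everything.}
The profiles present so far are pairs $J_a$ and intervals of sizes between $4$ and $s-8$. Indeed, the full helpers of Step 4 have the profiles $I_a\cup J_a$ and $A_i\cup A_j$, and $\ell+2\le s-8$.

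Say that a helper or reserve vertex $h$ {\em has type} $x\in\Z_s$ if the following holds. For every line vertex $y\equiv x$ in a host block, there is a path $h'hh''$ of helpers and reserve vertices with
\begin{equation}\label{eq:type}
h'hh''*y^-yy^+\subset\Delta .
\end{equation}
The facets in~\eqref{eq:type} contain the non-marginal vertex $y$, so they are never in a frame. Those that we produce lie inside used ports. Hence they survive all later rounds.

Types arise as follows. Suppose that a round uses a port on $P_{Y_x}$. Let $R$ be the subpath of its non-marginal vertices; it contains all the paths $y^-yy^+$ above. Suppose that every band of the round either avoids $R$ or has the form $P\times Q$ with $Q\supset R$. By Lemmas~\ref{lem:round}(a) and~\ref{lem:band}(c), all full helpers of the round get type $x$, and so do all vertices of those paths $P$. We use this three times.

\smallskip
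{\em (i) One round for each possible profile $A$.} The complement of $A$ consists of one or two intervals, each of size at least $8$. Partition it into intervals of sizes between $4$ and $7$, one of which is a set $Y_x$. If $A$ is an interval, partition it into intervals of sizes between $4$ and $7$ as well. If $A=J_a$, keep it as one part. Choose a port on $P_Y$ for every part $Y$. For each helper $h$ of profile $A$ and each part $Y$ outside $A$, add the band $\{h\}\times P_Y$. These helpers, and the full helpers of the round, now have profile $\Z_s$. Assign them the type $x$.

\smallskip
{\em (ii) One round for each $x\in\Z_s$.} Partition $\Z_s$ into intervals of sizes between $4$ and $7$, one of which is $Y_x$. Choose a port on $P_Y$ for every part $Y$, and a port on $Z$. Add the band $Z_x\times P_Y$ for every $Y$. Assign the type $x$ to the vertices of $Z_x$ and to the full helpers of the round.

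\smallskip
{\em (iii) The final stage.} Every helper is now blank, or has profile $\Z_s$ and an assigned type. Choose ports as in (ii) with $x=0$, and apply Lemma~\ref{lem:round}. The star of the resulting edge contains every vertex of $\Delta$. Divide its link into {\em pieces}. Each helper and each marginal vertex is a piece, and so is the subpath of non-marginal vertices of each chosen path. The number of pieces is bounded. A helper is adjacent to all or to none of the vertices of any other piece. In each case of the second kind, apply Lemma~\ref{lem:band} to the helper and that piece. By Lemma~\ref{lem:band}(b), pieces remain subpaths, and the new vertices are adjacent to everything. No frame is needed afterwards. Assign the type $0$ to the helpers that were blank, including those created by Lemma~\ref{lem:round} in this stage, and to the full helpers of this stage.

\smallskip
Now every helper and every reserve vertex is adjacent to all other vertices, and has exactly one assigned type.

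\paragraph{Step 6: counting, and placing the vertices in classes.}
Each round of Step 5, and the final stage, assigns a type to a bounded number of helpers. An idle step adds one more helper of the same type. So, going through these stages in order, we may make each of these numbers equal to a constant fixed in advance, depending only on $s$ and on the earlier constants. None of the bounds involves $N$, the blocks, or the lengths of the $Z_x$. Hence the number of helpers assigned the type $x$ is a constant depending only on $s$ and $x$. This is our choice of $\kappa_x$, and we put $\kappa=2+\max_x\kappa_x$. Together with $Z_x$, exactly $\kappa$ vertices are assigned the type $x$.

At the end of the final stage, make one more switch, in which one arc is the single helper $q_1$. It creates an edge $e$ of two new vertices, whose link is a cycle through all the other vertices. All assigned types remain valid.

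For each $x$, match the $\kappa$ vertices assigned the type $x$ with the $\kappa$ classes of residue $x$ in the host blocks. For every line vertex $y$ in a host block, let $h$ be the vertex matched with its class, and apply the shortcut to~\eqref{eq:type}. This deletes the edge $hy$, and adds the postponed pair $y^-y^+$. The pairs $\{y^-,y\}$ and $\{y,y^+\}$ are all distinct as $y$ varies, so these shortcuts use disjoint sets of facets. None of those facets contains $e$.

All postponed pairs are now present, so the graph induced on $[N]$ is $G_0$. Each matched vertex is adjacent to everything except its class, and the two ends of $e$ are adjacent to everything. Thus the graph of the sphere is $G\vee K_2$. The link of $e$ is a Hamiltonian cycle of $G$, and deleting one of its edges gives the required fin.
\end{proof}

\end{document}
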